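\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[The basis theorem for $\Q$-filtrable varieties]
{A short proof of the basis theorem for $\Q$-filtrable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Gonzales says that the cell closures of a $\Q$-filtrable
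variety form a basis of its rational equivariant Chow group. We give a
short proof, in the same generality. The cell closures generate by a
positivity argument, and there are too few of them to satisfy a relation.
Beyond the description of equivariant Chow groups by invariant cycles, we
use only the intersection theory of divisors.
\end{abstract}

\maketitle

\section{Introduction and motivation}

Fix an algebraically closed field $\kk$. An action of $\Gm$ with finitely
many fixed points on a smooth projective variety divides it into affine
spaces, each consisting of the points that flow to one fixed point
\cite{bb73,bb76}. The closures of these cells form a basis of the Chow
group \cite{rx}, and of the equivariant Chow group
\cite[Section 3.2]{br97}. On a singular variety the cells can be singular,
and one asks what they must satisfy for these conclusions to survive.

Gonzales gave a sufficient condition, first for equivariant cohomology
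\cite{go14} and then for Chow groups \cite{go16}. In the latter setting, a
cell is an \emph{algebraic rational cell} if it is a weighted cone whose
base has the rational Chow groups of a projective space. A variety with an
action of a torus $T$ is \emph{$\Q$-filtrable} if it is built by attaching
such cells one at a time. The main result of that paper
\cite[Theorem 4.4]{go16} is that the cell closures then form a basis of
both the equivariant and the ordinary rational Chow group.

The proof given there, the only one we know of, has three stages. First,
the Chow groups of a cell are computed, using a finite equivariant map onto
a linear space, the localization theorem, and the theorem of Edidin and
Graham on Chow groups of quotients. Second, a freeness criterion, also
based on localization, gives the equivariant Chow group of the cell. Third,
Brion's equivariant multiplicities are used to show that this group injects
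into that of the ambient variety when the cell is closed, which allows an
induction. See \cite[Lemmas 2.5, 3.2 and 4.2, Propositions 3.4 and
4.3]{go16}.

\smallskip

Our aim is to deduce the theorem from two facts, each of which has a short
direct proof.
\begin{enumerate}[(a)]
\item \emph{The classes of the fixed points are linearly independent over
the equivariant Chow ring of a point.} The reason is that a fixed point is
locally cut out by functions of non-zero weight.
\item \emph{The Chow group of an algebraic rational cell is spanned by its
fundamental class.} The reason is that the invariant subvarieties of a
given dimension have positively proportional classes, and below the top
dimension some sum of them is the divisor of a function.
\end{enumerate}
If there are $m$ fixed points, then the equivariant Chow group has rank at
least $m$ by (a), and it is generated by the $m$ cell closures by (b). So
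these form a basis.

This argument requires no equivariant multiplicities, no map onto a linear
space, and no appeal to the quotient theorem or the localization theorem.
Nor is any injectivity checked along the filtration. The results we quote
are Theorem \ref{cycles.thm} below, which \cite{go16} also uses, and basic
facts from the first two chapters of \cite{fu}.

Several of the ideas have earlier sources. Statement (a) is a small part of
the localization theorem \cite{eg98b,br97}, and we prove it with the device
that Brion uses for that theorem, namely intersection with a pseudo-divisor
(\cite[Section 2.3]{br97}, \cite[proof of Theorem 13]{br98}). Statement (b)
is one implication of \cite[Lemma 3.2]{go16}. Our proof of it is different,
and adapts to weighted cones the classical computation for ordinary cones
\cite[Example 2.6.3]{fu}. Comparing the rank of a module with its number of
generators is standard. In Gonzales's proof this is done for each cell
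separately, by means of \cite[Lemmas 2.5 and 2.6]{go16}, whereas we do it
once, for the whole variety.

\smallskip

The paper is arranged as follows. Section 2 fixes notation, states the
quoted results and proves (a). Section 3 proves (b). The theorem is stated
and proved in Section 4 (Theorem \ref{main.thm}).

\section{Preliminaries}

\subsection*{Conventions and notation}
Our conventions are those of \cite{go16}. The characteristic of $\kk$ is
arbitrary. Schemes are separated and of finite type over $\kk$. Varieties
are reduced, but may be reducible, and subvarieties are closed. Cycles and
Chow groups have rational coefficients.

The letter $T$ stands for a torus, $\Delta$ for its character group, and
$S$ for the polynomial ring $\operatorname{Sym}_\Q(\Delta\otimes\Q)$. Every
$T$-scheme is assumed to have a cover by invariant affine open sets. A
function $f$ has \emph{weight} $\chi\in\Delta$ if $f(ty)=\chi(t)f(y)$. The
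divisor of a non-zero rational function $g$ on an irreducible variety $W$
is written $\dv_W(g)$.

\subsection{The Bia{\l}ynicki-Birula decomposition}
Let $X$ be a $T$-variety with a finite number $m$ of fixed points. Let
$\lambda:\Gm\to T$ be a one-parameter subgroup which is \emph{generic},
that is, has the same fixed points as $T$. The \emph{cell} of $x\in X^T$ is
the invariant locally closed set
\[
X_+(x,\lambda)=\{y\in X\mid \lim_{t\to0}\lambda(t)y=x\},
\]
with its reduced structure. The cells form a \emph{filtrable
BB-decomposition} of $X$ if they can be listed as $C_1,\dots,C_m$ in such a
way that each $\Sigma_j=C_1\cup\dots\cup C_j$ is closed and $\Sigma_m=X$.
We put $\Sigma_0=\emptyset$.

\subsection{Review of equivariant Chow groups}
For a $T$-scheme $X$, Edidin and Graham \cite{eg98a} define
\[
A_i^T(X)=A_{i+\dim E-\dim T}(X_T),\qquad X_T=(X\times E)/T.
\]
Here $E$ is an invariant open subset of a $T$-module, with complement of
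sufficiently large codimension, such that $E\to E/T$ is a principal bundle.
The group $A_i^T(X)$ vanishes for $i>\dim X$ and depends only on
$X_{\rm red}$. A character $\chi$ gives a line bundle
$L_\chi=(X\times E\times\kk_\chi)/T$ on $X_T$, and acts on
$A_*^T(X)=\bigoplus_iA_i^T(X)$ through $c_1(L_\chi)$, lowering degrees by
one. This makes $A_*^T(X)$ an $S$-module. Pushforward from invariant closed
subschemes and restriction to invariant open sets are $S$-linear, and
$A_*^T(\mathrm{pt})$ is free on $[\mathrm{pt}]$.

\begin{thm}[{\cite[Sections 2.1 and 2.3]{br97}}]\label{cycles.thm}
For any $T$-scheme $X$, the $S$-module $A^T_*(X)$ is generated by the
classes $[Y]$ of the invariant irreducible subvarieties, and
$[Y]\mapsto[Y]$ induces an isomorphism
$A_*^T(X)/\Delta A_*^T(X)\simeq A_*(X)$. In particular, these classes span
$A_*(X)$. \qed
\end{thm}

We also use three facts about ordinary Chow groups.
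\begin{enumerate}
\item[(F1)] If $q:W\to W'$ is a finite surjective morphism of degree $d$
between irreducible varieties, and $g\in\kk(W')^*$, then
$q_*\dv_W(g)=d\,\dv_{W'}(g)$ as cycles \cite[Proposition 1.4]{fu}.
\item[(F2)] If $Z$ is closed in a scheme $Y$, then
$A_*(Z)\to A_*(Y)\to A_*(Y\setminus Z)\to0$ is exact
\cite[Proposition 1.8]{fu}.
\item[(F3)] If $\iota:Z\to Y$ is the zero scheme of any section of a line
bundle $L$ on $Y$, then there is a homomorphism
$\iota^!:A_i(Y)\to A_{i-1}(Z)$ such that
$\iota^!\iota_*\alpha=c_1(L|_Z)\cap\alpha$. It is intersection with the
pseudo-divisor of the section \cite[Section 2.3 and Corollary 2.4.1]{fu}.
The section may vanish on components of $Y$.
\end{enumerate}

\subsection{The classes of the fixed points}

\begin{lem}\label{cut.lem}
Let $f$ be a regular function of weight $\chi$ on a $T$-scheme $Y$, with
zero scheme $Z$. Then $\chi$ annihilates the kernel of
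$A_*^T(Z)\to A_*^T(Y)$.
\end{lem}

\begin{proof}
The function $f$ defines a section of $L_\chi$ whose zero scheme is
$\iota:Z_T\to Y_T$. If $\iota_*\alpha=0$, then
$\chi\alpha=\iota^!\iota_*\alpha=0$ by (F3).
\end{proof}

\begin{prop}\label{points.prop}
If a $T$-scheme $X$ has finitely many fixed points, then their classes in
$A_*^T(X)$ are linearly independent over $S$.
\end{prop}

\begin{proof}
Suppose that $\sum_{y\in X^T}a_y[y]=0$ with $a_y\in S$, and fix $x\in X^T$.
The coordinate ring of an invariant affine neighborhood of $x$ is generated
by finitely many weight vectors. Let $f_1,\dots,f_r$ be the generators of
non-zero weight, and let $\chi_1,\dots,\chi_r$ be their weights. The common
zeros of the $f_j$ are exactly the fixed points in this neighborhood.
Remove those other than $x$, call the resulting open set $Z_0$, and let
$Z_j\subset Z_0$ be the zero scheme of $f_1,\dots,f_j$.

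Restricting the relation gives $a_x[x]=0$ in $A_*^T(Z_0)$. By Lemma
\ref{cut.lem} and induction on $j$,
\[
\chi_1\cdots\chi_j\,a_x[x]=0\quad\text{in }A_*^T(Z_j).
\]
Since $x$ is the only point of $Z_r$, the module $A_*^T(Z_r)$ is free on
$[x]$. Thus $\chi_1\cdots\chi_ra_x=0$ in the domain $S$, and $a_x=0$.
\end{proof}

\section{Algebraic rational cells}

By a \emph{cone} we mean an affine $\Gm$-variety $C=\Spec R$ whose weight
decomposition has the form $R=\bigoplus_{j\ge0}R_j$ with $R_0=\kk$. Its
\emph{vertex} $x$ is the point defined by $\bigoplus_{j>0}R_j$, and its
\emph{base} is the projective variety
\[
\PP(C)=(C\setminus\{x\})/\Gm=\Proj R.
\]
A \emph{subcone} is a $\Gm$-invariant irreducible subvariety. Every subcone
contains $x$. For $i\ge1$, the map $Y\mapsto\PP(Y)$ is a bijection from the
subcones of dimension $i$ to the irreducible subvarieties of $\PP(C)$ of
dimension $i-1$. The divisor of a homogeneous rational function on a
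subcone is an invariant cycle. Since $\Gm$ is connected, it is a linear
combination of subcones.

Let $C$ be an affine $T$-variety with a fixed point $x$ lying in every
orbit closure, as happens for a cell. Suppose that $x$ is
\emph{attractive}, meaning that some $\mu:\Gm\to T$ has only positive
weights on the tangent space $T_xC$. Any such $\mu$ makes $C$ a cone with
vertex $x$. Indeed, a function of $\mu$-weight $\le0$ in the maximal ideal
$\mathfrak m_x$ lies in all powers of $\mathfrak m_x$. So it vanishes near
$x$, and hence on every orbit.

\begin{dfn}[{\cite[Definition 3.1]{go16}}]\label{cell.dfn}
Such a variety $C$, of dimension $n$, is an \emph{algebraic rational cell}
if, for some $\mu$ as above, $A_i(\PP(C))\simeq\Q$ for $0\le i\le n-1$.
\end{dfn}

The other Chow groups of $\PP(C)$ vanish for reasons of dimension. Note
that $C$ is not assumed to be irreducible.

We first check that rational equivalences lift from the base to the cone,
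once the subcones are suitably rescaled.

\begin{lem}\label{cone.lem}
Let $C$ be a cone. One can attach a positive integer $d_Y$ to each subcone
$Y\neq\{x\}$ so that $[\PP(Y)]\mapsto[Y]/d_Y$ induces a linear map
$A_{i-1}(\PP(C))\to A_i(C)$ for every $i\ge1$.
\end{lem}

\begin{proof}
Choose $e\geq1$ such that the Veronese subring $R'=\bigoplus_jR_{je}$ is
generated by $R_e$. Then $C'=\Spec R'$ is the ordinary affine cone over a
projective embedding of $\Proj R'=\PP(C)$. The finite morphism $q:C\to C'$
maps each subcone $Y$ onto the ordinary cone over $\PP(Y)$. Distinct
subcones thus have distinct images, so $q_*$ is injective on linear
combinations of subcones. Let $d_Y$ be the degree of $Y\to q(Y)$, and
define $\gamma$ on cycles by $\gamma[\PP(Y)]=[Y]/d_Y$. Then $q_*\gamma$
sends each cycle on $\PP(C)$ to the ordinary cone over it.

Let $W$ be a subcone of dimension $i+1$, and let $g\in\kk(\PP(W))^*$. We
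also view $g$ as an invariant rational function on $q(W)$ and on $W$. Away
from its vertex, which has codimension at least two, $q(W)$ is a locally
trivial $\Gm$-bundle over $\PP(W)$. Hence $\dv_{q(W)}(g)$ is the ordinary
cone over $\dv_{\PP(W)}(g)$. With (F1), this gives
\[
q_*\gamma\bigl(\dv_{\PP(W)}(g)\bigr)=\dv_{q(W)}(g)
=q_*\bigl(\dv_W(g)/d_W\bigr).
\]
By injectivity, $\gamma(\dv_{\PP(W)}(g))=\dv_W(g)/d_W$. So $\gamma$
preserves rational equivalence.
\end{proof}

\begin{prop}\label{cell.prop}
An algebraic rational cell $C$ is irreducible, and $[C]$ spans $A_*(C)$.
\end{prop}

\begin{proof}
Let $0\le i\le n=\dim C$. By Theorem \ref{cycles.thm} for $\Gm$, the
subcones of dimension $i$ span $A_i(C)$. We claim that their classes are
positive multiples of one another. For $i=0$ there is only the vertex. For
$i\ge1$, two such subcones $Y,Y'$ have bases of positive degree in a
projective embedding of $\PP(C)$. As $A_{i-1}(\PP(C))$ is one-dimensional,
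it follows that $[\PP(Y')]=a[\PP(Y)]$ with $a>0$. Lemma \ref{cone.lem} now
gives the claim.

Suppose that $i<n$. Since $A_i(\PP(C))\ne0$, there is a subcone $W$ of
dimension $i+1$. Take a non-zero regular function $f$ of positive weight on
$W$. It vanishes at the vertex, so $\dv_W(f)$ is a non-empty sum of
subcones of dimension $i$, with positive coefficients. The class of this
sum is zero. By the claim, it is also a positive multiple of the class of
any given subcone of dimension $i$. Therefore $A_i(C)=0$.

Thus $A_*(C)=A_n(C)$, and this space has dimension at most one, again by
the claim. The irreducible components of $C$ have linearly independent
classes, because none of them occurs in a divisor on an irreducible
subvariety. So there is just one component, and its class spans $A_*(C)$.
\end{proof}

\section{Equivariant Chow groups of $\Q$-filtrable varieties}

\begin{dfn}[{\cite[Definition 4.1]{go16}}]\label{filt.dfn}
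A $T$-variety with finitely many fixed points is \emph{$\Q$-filtrable} if
some generic one-parameter subgroup gives it a filtrable BB-decomposition
in which every cell is an algebraic rational cell.
\end{dfn}

The variety need not be complete, quasi-projective, normal or irreducible.
The subgroup $\mu$ in Definition \ref{cell.dfn} may vary from cell to cell.

\begin{thm}[{Gonzales \cite[Theorem 4.4]{go16}}]\label{main.thm}
Let $C_1,\dots,C_m$ be the cells of a $\Q$-filtrable $T$-variety $X$, so
that $m=|X^T|$. Then $A_*^T(X)$ is a free $S$-module of rank $m$, with
basis $[\overline{C_1}],\dots,[\overline{C_m}]$. The same subvarieties give
a basis of the $\Q$-vector space $A_*(X)$.
\end{thm}

\begin{proof}
Order the cells as in Section 2.1. By (F2) there are exact sequences
\[
A_*(\Sigma_{j-1})\longrightarrow A_*(\Sigma_j)\longrightarrow
A_*(C_j)\longrightarrow0 .
\]
By Proposition \ref{cell.prop}, $\overline{C_j}$ is irreducible and the
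image of its class spans $A_*(C_j)$. Induction on $j$ shows that the
classes $[\overline{C_j}]$ span $A_*(X)$.

Put $M=A_*^T(X)$, and let $N\subset M$ be the graded submodule generated by
the $[\overline{C_j}]$. Theorem \ref{cycles.thm} gives
$M_i=N_i+\Delta M_{i+1}$ for all $i$. Since $M_i=0$ for $i>\dim X$,
descending induction yields $M=N$.

The cell closures therefore define a surjection $\varphi:S^m\to M$. By
Proposition \ref{points.prop}, $M$ has rank at least $m$. Hence
$\ker\varphi$ has rank zero. Being a submodule of $S^m$, it is also
torsion-free, and so it vanishes. Thus $\varphi$ is an isomorphism.
Reducing it modulo $\Delta$ gives an isomorphism $\Q^m\to A_*(X)$, by
Theorem \ref{cycles.thm}.
\end{proof}

\begin{rem}
Rational coefficients were needed only in Section 3, since Theorem
\ref{cycles.thm} and the rest of Section 2 are valid over $\Z$. So the
conclusions of Theorem \ref{main.thm} hold over $\Z$, with the same proof,
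whenever the integral Chow group of each cell is generated by its
fundamental class.
\end{rem}

A fixed point $x$ is called \emph{nondegenerate} if zero is not a weight of
$T_xX$. The equivariant multiplicities used in
\cite[Proposition 4.3]{go16} are defined there at such points. A
$\Q$-filtrable variety can have other fixed points, as the next example
shows. To run that argument at them, one must first extend the definition,
which the localization theorem makes possible. The proof above treats all
fixed points alike.

\begin{ex}
Let $X\subset\PP^3$ be the quadric cone $uv=w^2$, with the action
$t\cdot[u:v:w:z]=[tu:t^{-1}v:w:z]$ of $\Gm$. The fixed points are
$[1:0:0:0]$, $[0:0:0:1]$ and $[0:1:0:0]$. Their cells are, in this order, a
point, the line $\{v=w=0,\ z\ne0\}\simeq\A^1$, and the open set
$\{v\ne0\}\simeq\A^2$. On each cell the action is linear with positive
weights, so $X$ is $\Q$-filtrable. The tangent space of $X$ at $[0:0:0:1]$
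has weights $1$, $-1$ and $0$.
\end{ex}

\end{document}
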